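# Cluster diagonalization in optimally truncated Hilbert spaces: convergence laws for models of correlated electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lowest energy obtainable by diagonalization in a set of $K$ basis states, for two-dimensional models of correlated electrons. For holes in the $t-J_z$ model, an explicit selection rule gives an error $K^{-c\ln\ln K}$ with $K$ states per placement of the holes, at every coupling and uniformly in the cluster size. For one hole this rate is optimal, while the unpruned expansion converges at best algebraically. For the $t-J$ and Hubbard models on large clusters, the optimal energy is a staircase whose plateaus are given by zeros of Hermite polynomials. For the one-band Hubbard model, we construct a wave-packet basis that needs only the cube root of the number of states required by any selection of plane-wave determinants. All results are analytical.

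## 1. Introduction

The Hubbard and $t-J$ models are the standard starting points for describing the copper-oxide planes of high-$T_c$ superconductors. Controlled approximations are scarce at the couplings of interest, and Monte Carlo simulations of doped systems suffer from the sign problem. The Lanczos method avoids both difficulties, but its memory requirements grow exponentially with the cluster size.

Riera and Dagotto$^{1}$ proposed a systematic expansion of the Hilbert space (SEHS), in which a basis is repeatedly enlarged with the Hamiltonian, diagonalized and pruned. They observed rapid convergence for the $t-J_z$ model and roughly logarithmic convergence for the $t-J$ model. For the Hubbard model in momentum space they found kinks and a reversed curvature, which they left unexplained.

Related methods include selected configuration interaction,$^{2}$ limited functional spaces for holes,$^{3,4}$ and diagonalization in bases sampled by a quantum computer.$^{5}$ The strongest convergence theorems$^{6-8}$ assume that the ground state is approximately sparse and overlaps a known state. When such sparsity can be expected is listed as an open question in Ref. 8. Numerical work indicates that it fails for Heisenberg and Hubbard lattices.$^{9}$

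In this paper we derive convergence laws without assuming sparsity, overlap or a spectral gap. For a set $S$ of basis states, let $E(S)$ be the lowest eigenvalue of the Hamiltonian restricted to $S$, and put

$$E(K)=\min_{|S|\le K}E(S).$$

A lower bound on $E(K)$ applies to every selection method in that basis, classical or quantum. We prove such bounds and construct bases that attain them. Two constructions improve on the usual expansions: a selection rule for the $t-J_z$ model (Theorem 2), and a change of orbitals for the Hubbard model (Theorem 4).

The lattice is an $L\times L$ torus with $L\ge4$ even and $N=L^2$. The positive constants $C,c$ do not depend on $N$ or $K$, and may change from line to line.

## 2. Optimal expansion of the basis set

We label basis states by vectors $x$ of occupation numbers and write

$$H=D+V,\qquad V=\sum_m v_m, \tag{1}$$

where $D$ is diagonal. The sum runs over $M$ distinct nonzero vectors $m$, called *moves*. Each $v_m$ is a constant of modulus at most $w$ times a product of an even number of fermion operators. It acts on at most four spin-orbitals, its *support*, and $v_{-m}=v_m^\dagger$. It maps $|x\rangle$ either to zero or to a nonzero multiple of $|x+m\rangle$. In the second case $m$ is *available* at $x$.

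Let $x_0$ minimize $D$, put $D_0=D(x_0)$, and define

$$W(x)^2=\sum_m\|v_m|x\rangle\|^2,\qquad W_0=W(x_0).$$

A *linked set* of length $r$ is an ordered $r$-tuple of moves with zero sum whose supports have a connected overlap graph. Let $c_r$ be the number of these. We will verify three conditions for each model:

- **(A)** $cN\le M\le CN^3$, $\;w^2M\le CN$, and $w^rc_r\le N(Cr)^{2r}$ for $r\ge3$.
- **(B)** One move changes $D$ by at most $C$.
- **(C)** $W_0^2=\sigma^2N+o(N)$ with $\sigma>0$, and $W(x)^2\le\sigma^2N+o(N)$ whenever $D(x)-D_0=o(N)$.

For nearest-neighbor models in real space, (A) and (B) always hold. Each move overlaps a bounded number of others, so counting spanning trees gives $c_r\le Mr^{r-2}C^r$.

Let $X_n$ be the symmetric tridiagonal matrix of order $n+1$ with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt n$. Its characteristic polynomial is the Hermite polynomial $He_{n+1}$. Its extreme eigenvalues are $\pm\xi_n$, where $\xi_0=0$, $\xi_1=1$, $\xi_2=\sqrt3$, and so on.

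**Theorem 1.** *Assume (A)–(C), fix $n\ge0$, and let $N\to\infty$. For $K\le M^{n+1}$,*

$$E(K)\ge D_0-\xi_n\sigma\sqrt N-(n+1)^2\xi_{n+1}\,wK^{1/(2n+2)}-o(\sqrt N). \tag{2}$$

*In the whole range $(1+M)^n\le K=o(M^{n+1})$,*

$$E(K)=D_0-(\xi_n+o(1))\,\sigma\sqrt N, \tag{3}$$

*and the set of states within $n$ moves of $x_0$ attains this value.*

*Proof.* Let $|S|\le K\le M^{n+1}$, let $V_S$ be the restriction of $V$ to $S$, and put $W=\max_{x\in S}W(x)$. By (A), $W=O(\sqrt N)$. Define $z_g=g^2wK^{1/(2g)}$. We first show that

$$\|V_S\|\le\xi_nW+\xi_{n+1}z_{n+1}+o(\sqrt N). \tag{4}$$

*Closed walks.* The trace of $V_S^{2k}$ is a sum over closed walks of $2k$ moves in $S$. We bound each term by its modulus. Fix the starting state $x$, and split the moves into connected components by overlap of supports. Each component is a linked set.

A component of length two consists of a move $m$ and, later, $-m$. We call it an *arc*, and say that it is *open* between these two steps. No other move touches its support, so its weight is $\|v_m|x\rangle\|^2$. The other components are called *long*.

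*Coloring.* Scan the walk in time order. Whenever $n+2$ uncolored arcs are open together, color them as one red group. Scan it again, and whenever $n+1$ uncolored arcs are open together, color them as one blue group. The remaining arcs are white. At most $n+1$ blue arcs and at most $n$ white arcs are open at any time. The coloring depends only on the partition of the $2k$ steps into components.

*Sum over moves.* Fix this partition. Choose the moves of the long components first, then those of the red groups in time order, then those of the blue groups in time order, and finally those of the white arcs.

At the time a group of $g$ arcs is colored, every open arc belongs to it or to a group already chosen. The state at that time lies in $S$, so the sum of the group's $g$ opening moves has at most $K$ possible values. Their supports are disjoint. Given the sum, they are therefore determined by assigning each of at most $4g$ changed orbitals to an arc. The group thus contributes at most

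$$Kg^{4g}w^{2g}=z_g^{2g}.$$

A white arc contributes at most $W^2$, and a long component of length $r$ at most $w^rc_r$.

*Sum over partitions.* The number of pairings of $2j$ ordered points with at most $n$ arcs open is $(X_n^{2j})_{00}\le\xi_n^{2j}$, because there are $i$ ways to close one of $i$ open arcs. Fix $\delta>0$ and put

$$Y=\xi_nW+\xi_{n+1}z_{n+1}+\delta\sqrt N=O(\sqrt N).$$

By the binomial theorem, the blue and white arcs on any $p$ given steps contribute at most $Y^p$ in total. Summing over the positions of red arcs and long components, and over $x$, gives

$$\|V_S\|^{2k}\le KY^{2k}\exp\left[\frac{2k^2z_{n+2}^2}{Y^2}+\sum_{r=3}^{2k}\binom{2k}{r}\frac{w^rc_r}{Y^r}\right].$$

Take $k=\lceil\ln^2N\rceil$. By (A), the first term in the exponent is $O(k^2M^{-1/(n+2)})$. The second is at most $N\sum_{r\ge3}\big(Ck^3/(\delta\sqrt N)\big)^r$. Both tend to zero, and $K^{1/(2k)}\to1$. Since $\delta$ is arbitrary, (4) follows.

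*The diagonal part.* Let $S'$ be the part of $S$ where $D-D_0\le N^{3/4}$. If a unit vector on $S$ has norm $y$ outside $S'$, then

$$\langle H\rangle\ge D_0-\|V_{S'}\|-3\|V_S\|y+N^{3/4}y^2\ge D_0-\|V_{S'}\|-O(N^{1/4}),$$

because $\|V_S\|=O(\sqrt N)$. Applying (4) and (C) to $S'$ proves (2). For $K=o(M^{n+1})$, the term containing $K$ is $o(\sqrt N)$.

*Attainment.* Let $B^\dagger$ be the sum of the $v_m$ available at $x_0$, and put

$$u_j=\frac{(B^\dagger)^j|x_0\rangle}{W_0^j\sqrt{j!}},\qquad 0\le j\le n. \tag{5}$$

These vectors involve at most $(1+M)^n$ states, on which $D\le D_0+Cn$.

Expand $\langle u_i|u_j\rangle$ and $\langle u_i|V|u_j\rangle/W_0$ in closed walks, of bounded length $p$. Every component contributes $O(N)$. A walk with a long component has at most $(p-1)/2$ components, so such walks are negligible compared with $W_0^p$.

In the other walks, operators of different arcs commute, and each arc contributes exactly $\|v_m|x_0\rangle\|^2$. Allowing the arcs to overlap changes the sum by $O(N^{p/2-1})$, since two overlapping arcs form a linked set of length four. The moves $m$ and $-m$ cannot both be available at $x_0$. Hence $B^\dagger$ opens arcs, $B$ closes them, and $V$ does either. Counting the pairings gives

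$$\langle u_i|u_j\rangle\to\delta_{ij},\qquad \langle u_i|V|u_j\rangle/W_0\to(X_n)_{ij}.$$

The lowest eigenvector of $X_n$ now gives a trial state with energy (3). ∎

Thus, after $n$ full applications of the Hamiltonian, enlarging the basis by any factor $o(M)$ gains nothing at leading order, however the states are chosen.

## 3. Study of the $t-J$ model

In the space without double occupancy, the Hamiltonian is

$$H=-t\sum_{\langle ij\rangle,\tau}(\tilde c^\dagger_{i\tau}\tilde c_{j\tau}+{\rm h.c.})+J\sum_{\langle ij\rangle}\left({\bf S}_i\cdot{\bf S}_j-\tfrac14n_in_j\right),\qquad t,J>0.$$

We treat its Ising limit first, and then restore the spin exchange.

### 3.1 The $t-J_z$ model

Call a bond *broken* unless it joins two antiparallel spins, and let $b(x)$ be the number of broken bonds. After dropping a constant, $D=J_zb/2$. We fix the number $h\ge1$ of holes and let $E_0$ be the ground-state energy over all values of $S^z$. The hopping term has norm at most $4ht$, so $-4ht\le E_0\le2hJ_z$. Constants in this subsection may depend on $t$, $J_z$ and $h$.

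Let $d$ be the maximum-norm distance on the torus, with bonds represented by their midpoints. The selection rule is as follows.

1. Distribute the broken bonds of $x$ among $h$ ordered lists, one for each hole. Empty lists are allowed.
2. Give a list $e_1,\dots,e_r$ the cost $\sum_{j=1}^r\ln(j+1)\,d(e_j,e_{j+1})$, where $e_{r+1}$ is the position of its hole.
3. Let $F(x)$ be the least possible total cost, and diagonalize in $S_A=\{x:F(x)\le A\}$.

The weights are motivated by the string picture,$^{10}$ in which a hop made with $j$ bonds already broken reduces the amplitude by roughly $t/(jJ_z)$. The proof does not rely on this picture.

**Theorem 2.** *Let $t,J_z>0$, and let $A$, $K$ and $\ell$ below be larger than suitable constants.*

*(a) For every $L$, the set $S_A$ has at most $K=e^{CA/\ln A}$ states for each placement of the holes, and*

$$0\le E(S_A)-E_0\le K^{-c\ln\ln K}.$$

*(b) If $h=1$ and $L\ge C\ln K$, every set $S$ with at most $K$ states for each hole position satisfies $E(S)-E_0\ge K^{-C\ln\ln K}$.*

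*(c) Let $h=1$ and $L\ge C\ell$. Let $S$ contain all states within $\ell$ hops of the one-hole Néel states, or of a fixed $S_{A_1}$ containing them. If $S$ has $K$ states per hole position, then $E(S)-E_0\ge K^{-C}$, with constants that may depend on $A_1$.*

An accuracy $\epsilon$ therefore needs only $\epsilon^{-o(1)}$ states per placement of the holes. The unpruned expansion needs at least a fixed power of $1/\epsilon$.

The main step is to show that distant defects cost energy at every coupling. We use the localization method of Schrödinger operator theory.$^{11}$

**Lemma 1.** *There is a constant $A_0$ such that*

$$H-E_0\ge c(1+b)-C\,\mathbf 1_{F\le A_0}. \tag{6}$$

*Proof.* Let $\chi(r)\propto\max(0,R-d(r,0))$, with $\sum_r\chi(r)^2=1$. For centers $a=(a_1,\dots,a_h)$ and a state with holes at $r_1,\dots,r_h$, define

$$\chi_a(x)=\Big[\frac1{h!}\sum_{\pi}\prod_i\chi(r_{\pi(i)}-a_i)^2\Big]^{1/2},$$

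where $\pi$ runs over permutations. Then $\sum_a\chi_a^2=1$. If $x$ and $y$ differ by a hop, the triangle inequality gives $\sum_a(\chi_a(x)-\chi_a(y))^2\le C/R^2$. The matrix $H-\sum_a\chi_aH\chi_a$ has entries $\frac12H_{xy}\sum_a(\chi_a(x)-\chi_a(y))^2$, so its norm is at most $C/R^2$.

Choose an integer $b_0$ with $J_zb_0/2-4ht\ge(2h+1)J_z$. Call a state *loose* if it has a broken bond farther than $2R+b_0+5$ from every hole.

Fix $a$, and let $Q$ be the union of the squares of radius $R$ about the centers. Restrict $H$ to states with all holes in $Q$. The spins outside $Q$ are then frozen, and label the blocks of the restricted matrix. We claim that a block containing a loose state with $\chi_a\ne0$ has energy at least $E_0+J_z/2$.

If more than $b_0$ broken bonds have both ends outside $Q$, the claim follows from the choice of $b_0$. Otherwise, let $e$ be the distant broken bond. Each square of $Q$ contains a hole, so $e$ is farther than $b_0+5$ from $Q$. Consider the square loops of radii $2,\dots,b_0+2$ about one end of $e$. They and their interiors avoid $Q$, and they do not wrap around the torus. At least one loop has no broken bond.

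Replace the spins inside that loop by the Néel pattern that matches it. This repairs $e$ and breaks no bond. If fermion operators are ordered by site, hopping signs depend only on the hole positions. We therefore obtain another block with the same hopping matrix, whose diagonal is lower by at least $J_z/2$. Its energy is at least $E_0$, which proves the claim.

Summing over $a$ and fixing $R$ large, we obtain

$$H-E_0\ge J_z/4-(J_z/2)\mathbf 1_{\rm not\ loose}.$$

We also have $H-E_0\ge J_zb/2-C$. A convex combination, with small weight on this second bound, gives

$$H-E_0\ge2c(1+b)-C\,\mathbf 1_{\rm not\ loose}.$$

For large $b$, half of the first term absorbs the second. States that have bounded $b$ and are not loose have bounded $F$. This proves (6). ∎

*Proof of Theorem 2(a).* We first count the states. A list is determined by its hole and its successive displacements, which are nonzero vectors of $(\mathbb Z/2)^2$. If its cost is at most $A$, its first $\lceil\sqrt A\rceil$ displacements have at most $(CA^2)^{\lceil\sqrt A\rceil}$ choices. The others have total length at most $2A/\ln A$. Since there are $8j$ vectors of length $j/2$, they have at most $e^{CA/\ln A}$ choices.

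The holes and broken bonds determine the spins up to a reversal in each connected component of occupied sites, and there are at most $4h$ components. This proves the bound on $K$, and also gives a way to enumerate the basis.

Next, states related by one hop satisfy

$$|F(x)-F(y)|\le C\ln(2+b(x)). \tag{7}$$

Indeed, a hop affects at most seven bonds, all next to the moving hole. Deleting a repaired bond from a list cannot increase its cost, by the triangle inequality and because the weights increase along the list. Appending the newly broken bonds and moving the endpoint costs at most $C\ln(2+b)$. Exchanging $x$ and $y$ gives (7).

We now use an Agmon estimate.$^{12}$ For a real normalized ground state $\psi$ and any real function $f$,

$$\langle f\psi|H-E_0|f\psi\rangle=-\tfrac12\sum_{x,y}H_{xy}\psi(x)\psi(y)\,(f(x)-f(y))^2. \tag{8}$$

Take $f=e^{\kappa F}$. For small $\kappa$, (7) gives

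$$(f(x)-f(y))^2=4f(x)f(y)\sinh^2\frac{\kappa(F(x)-F(y))}2\le C\kappa^2(1+b(x))f(x)f(y).$$

The right side of (8) is then at most $C\kappa^2\langle f\psi|1+b|f\psi\rangle$. Comparing with (6) for a sufficiently small fixed $\kappa$ yields $\|e^{\kappa F}\psi\|\le C$.

Hence the restriction $\psi_A$ of $\psi$ to $S_A$ satisfies $\|\psi-\psi_A\|\le Ce^{-\kappa A}$. Taking $f$ in (8) to be the indicator of $S_A$ gives

$$\langle\psi_A|H-E_0|\psi_A\rangle\le4ht\,\|\psi-\psi_A\|\le Ce^{-\kappa A}.$$

Since $\|\psi_A\|\to1$ and $A\ge c\ln K\ln\ln K$, part (a) follows. ∎

**Lemma 2.** *Let $h=1$. Suppose that from every state with $F\le A_0$, some path of at most $\ell$ hops, along which $b\le\beta$, reaches a state outside $S$. Then $E(S)-E_0\ge(c/\beta)^{2\ell+1}$.*

*Proof.* For one hole on a bipartite lattice, the basis signs can be chosen so that all hopping elements equal $-t$.$^{13}$ The restriction of $H$ to $S$ then has a normalized ground state $\phi\ge0$. We may assume that $E(S)-E_0$ is below a small constant. By (6), $\phi$ then has weight at least $c$ on the states with $F\le A_0$.

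For neighboring $x,y\in S$, the eigenvalue equation gives $(D(y)-E(S))\phi(y)\ge t\phi(x)$. Thus $\phi(y)\ge(c/\beta)\phi(x)$ along the given paths, as long as they stay in $S$.

Let $\eta$ be the restriction of $-H\phi$ to states outside $S$ with $b\le\beta$. At the first exit $y$ of the path from $x$, we have $\eta(y)\ge(c/\beta)^\ell\phi(x)$. At most $5^\ell$ starting states share an exit, so $\|\eta\|^2\ge(c/\beta)^{2\ell}$ with a smaller $c$.

In the vector $\phi+\alpha\eta$, the expectation of $H-E(S)$ is at most $(-2\alpha+C\beta\alpha^2)\|\eta\|^2$. Take $\alpha=1/(C\beta)$. This vector has bounded norm, so the variational principle proves the lemma. ∎

*Proof of Theorem 2(b).* If $F(x)\le A_0$, all broken bonds lie within a bounded distance of the hole. Move the hole a bounded number of steps to the right, well into the undisturbed Néel background. Then follow any path of $j$ steps right and $j$ steps up.

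There are at least $2^j$ such paths. They end at the same site and give distinct states, since the reversed spins record the path. If $2^j>K$, one of these states lies outside $S$. Apply Lemma 2 with $\ell,\beta=O(\ln K)$. ∎

*Proof of Theorem 2(c).* The same paths show that $K\ge2^{\lfloor\ell/2\rfloor}$. In every state of $S$, all broken bonds lie within $\ell+C$ of the hole.

Start from a state with $F\le A_0$ and make the same initial run, which leaves a broken bond behind. Continue upward and to the right by Trugman loops:$^{3}$ six hops around a Néel plaquette carry the hole across its diagonal and restore the spins. After $O(\ell)$ hops with bounded $b$, the abandoned bond is too distant for the state to lie in $S$. Lemma 2 gives $E(S)-E_0\ge e^{-C\ell}\ge K^{-C}$. ∎

### 3.2 The full Heisenberg interaction

Consider $N_e$ electrons with $N_e/N\to\rho\in(0,1]$. This includes any fixed number of holes. Let $n_a$ be the number of antiparallel bonds and $n_{eh}$ the number of electron–hole bonds. Then

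$$D=-\tfrac12Jn_a,\qquad W^2=\tfrac14J^2n_a+t^2n_{eh},\qquad 2n_a+n_{eh}\le4N_e.$$

Filling consecutive rows with a Néel pattern shows that $D_0=-JN_e+O(\sqrt N)$. The relations above also give

$$W^2\le\tfrac12J^2N_e+(4t^2/J)(D+JN_e). \tag{9}$$

Condition (C) follows with $\sigma^2=\rho J^2/2$. Theorem 1 therefore applies, with plateaus for $CN^n\le K=o(N^{n+1})$. The law can be continued to all larger subexponential bases.

**Theorem 3.** *If $\ln K/\ln N\to\infty$ and $\ln K=o(N)$, then*

$$E(K)=D_0-(2+o(1))\,\sigma\sqrt{N\nu},\qquad \nu=\frac{\ln K}{\ln(N/\ln K)}. \tag{10}$$

*Proof.* Cut the torus into rectangular blocks $\Lambda$ with sides between $R$ and $2R$, using the same cuts in both directions. Let $V_\Lambda$ and $W_\Lambda$ refer to the moves inside $\Lambda$. We keep $R$ fixed as $N\to\infty$, and put $s=\ln K/N$.

*Lower bound.* Let $\psi$ be an optimal unit vector on $K$ states, and draw a configuration from $|\psi|^2$. Conditioning on the outside of $\Lambda$ leaves a pure state in $\Lambda$. Let its most likely configuration be $z$, with probability $1-p$. In this state,

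$$|\langle V_\Lambda\rangle|\le2\sqrt p\,W_\Lambda(z)+C_Rp.$$

The Shannon entropy of its configurations is at least $p$, and also at least $p\ln(1/p)$. By the chain rule, and because conditioning reduces entropy, the mean conditional entropies of the blocks sum to at most $\ln K$. With $p_0=s\ln^2(1/s)$, it follows that

$$\sum_\Lambda\mathbb E\,p\le sN,\qquad \sum_\Lambda\mathbb E[p\,\mathbf 1_{p\le p_0}]\le\frac{sN}{\ln(1/p_0)}=(1+o(1))\nu.$$

The terms $C_Rp$ and all cases with $p>p_0$ contribute at most $C_RsN/\sqrt{p_0}=o(\sqrt{N\nu})$. For the remaining cases,

$$\sum_\Lambda\mathbb E[W_\Lambda(z)^2\mathbf 1_{p\le p_0}]\le\frac{\langle W^2\rangle_\psi}{1-p_0}.$$

Apply the Cauchy–Schwarz inequality, and average over translations of the blocks. Every bond is cut with the same probability, at most $1/R$. Hence

$$(1-1/R)\,|\langle V\rangle_\psi|\le(2+o(1))\sqrt{\nu\langle W^2\rangle_\psi}+o(\sqrt{N\nu}).$$

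In particular, $\langle V\rangle_\psi=o(N)$. Since $E(K)\le D_0$, we have $\langle D\rangle_\psi-D_0=o(N)$, and (9) gives $\langle W^2\rangle_\psi\le\sigma^2N+o(N)$. Using $D\ge D_0$ and letting $R\to\infty$ proves the lower bound.

*Upper bound.* Evaluate $W_\Lambda$ at $x_0$, fix a small $\delta>0$, and take

$$\prod_\Lambda\Big(\sqrt{1-\lambda W_\Lambda^2}-\sqrt\lambda\,V_\Lambda\Big)|x_0\rangle,\qquad \lambda\sum_\Lambda W_\Lambda^2=(1-2\delta)\nu.$$

Each block is independently altered by one move with probability $\lambda W_\Lambda^2=o(1)$. Keep the terms with at most $n=\lfloor(1-\delta)\nu\rfloor$ altered blocks. For large $N$, they involve at most $(eM/n)^n\le K$ states. Since $\nu\to\infty$, Chebyshev's inequality shows that fewer than $n$ blocks are altered with probability tending to one.

Moves between blocks have zero expectation, since they change the number of up or down electrons in a block. Each $V_\Lambda$ contributes $-(2+o(1))\sqrt\lambda\,W_\Lambda^2+O(\lambda)$, and $D-D_0$ contributes $O(\nu)$. Finally, $\sum_\Lambda W_\Lambda^2\ge W_0^2-CN/R$. Letting $\delta\to0$ and $R\to\infty$ gives (10). ∎

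Equation (10) gives a precise form to the logarithmic convergence noticed in Ref. 1. The proof also shows that $\langle n_{eh}\rangle=o(N)$ in the optimal state. At finite doping, these truncated states are therefore phase separated for every $J>0$, whatever the true ground state may be.

## 4. Application to the one-band Hubbard model

Take $U>0$ and $N_\uparrow=N_\downarrow=fN$, where $f$ has a limit in $(0,1)$. In momentum space,

$$D=\sum_{k\tau}\varepsilon(k)n_{k\tau}+Uf^2N,\qquad V=\frac UN\sum_{k,p,\,q\ne0}c^\dagger_{k+q\uparrow}c_{k\uparrow}c^\dagger_{p-q\downarrow}c_{p\downarrow},$$

with $\varepsilon(k)=-2t(\cos k_x+\cos k_y)$. The state $x_0$ is a Fermi sea with Fermi level $\mu$. Here $w=U/N$ and $M=N^2(N-1)$. Condition (B) holds because the band is bounded.

To verify (A), match every creation operator in a linked set with an annihilation operator of the same spin-orbital. This gives one of at most $(r!)^2$ directed graphs with $r$ vertices and $2r$ lines. Each vertex has two incoming and two outgoing lines, so no line is a bridge. If the graph is disconnected, two components carry a common orbital, and exchanging the ends of the corresponding lines joins them. We may therefore take the graph to be connected. Momentum conservation leaves $r+1$ free momenta, so $c_r\le(r!)^2N^{r+1}$, as required.

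To verify (C), note that $D(x)-D_0$ is the sum of $|\varepsilon(k)-\mu|$ over the orbitals where $x$ differs from $x_0$. The Fermi curve has zero area, so a cost $o(N)$ permits only $o(N)$ changes. Each change affects $O(N^2)$ moves, and hence changes $W^2$ by $O(1)$. Thus (C) holds with

$$\sigma^2=U^2\int\frac{d^2q}{(2\pi)^2}\,\Gamma(q)^2,$$

where $\Gamma(q)$ is the fraction of the zone for which $k$ is occupied and $k+q$ is empty.

The plateaus of Theorem 1 now cover $CN^{3n}\le K=o(N^{3n+3})$, and the first step can be found completely. Keeping $x_0$ and $K-1$ of its neighbors gives an energy at most $D_0+C-w\sqrt{K-1}$, and there are $W_0^2/w^2$ neighbors. Together with (2) for $n=0$ and $n=1$, this yields

$$E(K)=D_0-\min\left(\frac{U\sqrt K}{N},\ \sigma\sqrt N\right)+o(\sqrt N),\qquad K=o(N^6). \tag{11}$$

As a function of $\ln K$, the limiting curve bends downward and then becomes flat. Its kink occurs exactly where the first application of the Hamiltonian is complete. Reversed curvature and such kinks are the two features left unexplained in Ref. 1. Equation (11) shows that on large clusters they occur even with perfect selection.

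Pruning cannot shorten these plateaus, but a change of orbitals can. The idea of localizing occupied and empty orbitals separately comes from quantum chemistry.$^{14}$ We show that it reduces the exponent by a factor of three, even in the presence of a Fermi surface.

**Theorem 4.** *Fix $n\ge1$ and $0<\delta<\xi_n-\xi_{n-1}$. For large $N$, there are explicit orthonormal orbitals and a set $S$ of at most $CN^n$ determinants in them with*

$$E(S)\le D_0-(\xi_n-\delta)\,\sigma\sqrt N.$$

*Every set of plane-wave determinants that reaches this energy has at least $cN^{3n}$ elements.*

*Proof.* The last assertion follows from (2) with $n-1$ in place of $n$.

*Reduction to one tensor.* Write $c_{r\tau}=a_{r\tau}+b^\dagger_{r\tau}$, where $a$ annihilates particles above the Fermi sea and $b$ annihilates holes in it. Then

$$V=U\sum_r(n_{r\uparrow}-f)(n_{r\downarrow}-f),\qquad n_r-f=a_r^\dagger a_r-b_r^\dagger b_r+a_r^\dagger b_r^\dagger+b_ra_r.$$

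The operator in (5) is $B^\dagger=U\sum_ra^\dagger_{r\uparrow}b^\dagger_{r\uparrow}a^\dagger_{r\downarrow}b^\dagger_{r\downarrow}$. In orbitals $\varphi_\alpha$ that each lie inside or outside the sea, its coefficient tensor is

$$g_{\alpha\beta\gamma\zeta}=U\sum_r\bar\varphi_\alpha(r)\varphi_\beta(r)\bar\varphi_\gamma(r)\varphi_\zeta(r),\qquad\|g\|_2=W_0,$$

with $\alpha,\gamma$ empty and $\beta,\zeta$ occupied.

Restrict to states with at most $n$ particle–hole pairs of each spin. A creation operator with any tensor $\tilde g$ of this kind has norm at most $(n+1)^2\|\tilde g\|_2$ there. Indeed, it is a tensor product followed by antisymmetrization, with a factor at most $\sqrt{n+1}$ for each of the four species.

Every term of $V-B-B^\dagger$ has the form $\pm U\sum_rP_r^\dagger Q_r$, where $P_r$ and $Q_r$ are nonempty products of the annihilators at $r$. These annihilators have norm at most one, and $\sum_ra_r^\dagger a_r$ and $\sum_rb_r^\dagger b_r$ count particles and holes. By Cauchy–Schwarz, each such term has restricted norm at most $Un$. The restriction of $H-D_0$ therefore has norm $O(\sqrt N)$.

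Suppose that $g'$ has $O(N)$ nonzero entries and $\|g-g'\|_2=O(\epsilon\sqrt N)$. Replacing $g$ by $g'$ in (5) changes each $u_j$ by $O(\epsilon)$, and the trial energy by $O(\epsilon\sqrt N)$. The new trial state involves $O(N^n)$ determinants. It remains to construct $g'$ for arbitrarily small fixed $\epsilon$.

*The orbitals.* Put $\ell=\lfloor L/R\rfloor$. Divide the momentum grid into $R^2$ cells of $\ell\times\ell$ points and a leftover strip. In a cell with corner $k_0$ that is entirely occupied or entirely empty, use the orthonormal packets

$$\varphi_{k_0,y}(r)=\frac1{\ell L}\sum_{j\in\{0,\dots,\ell-1\}^2}e^{i(k_0+2\pi j/L)\cdot r-2\pi i\,j\cdot y/\ell},\qquad y\in\mathbb Z_\ell^2.$$

Keep the other momenta as plane waves. The Fermi sea is still a single determinant. With $\theta=r/L-y/\ell$, reduced to $[-\frac12,\frac12]^2$,

$$|\varphi_{k_0,y}(r)|^2=\frac{\ell^2}{L^2}\prod_{i=1,2}\frac{\sin^2\pi\ell\theta_i}{\ell^2\sin^2\pi\theta_i}.$$

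Each factor in the product sums to one over $y_i$ and is at most $(2\ell\theta_i)^{-2}$.

Call a packet *near* $r$ if $\ell|\theta_i|\le T$ for both $i$. Plane waves are never near. The packets that are not near $r$ have total weight $O(1/T)$ at $r$. The remaining plane waves lie in the strip or within $O(1/R)$ of the Fermi level, so they form a small fraction of the zone when $R$ is large. We can thus fix $R$ and $T$ so that, for large $L$ and every $r$,

$$\sum_{\alpha\ {\rm not\ near}\ r}|\varphi_\alpha(r)|^2\le\epsilon^2. \tag{12}$$

*The retained entries.* Call two orbitals *close* if both are near a common site. Form $g'$ by keeping the entries for which $\beta$, $\gamma$ and $\zeta$ are all close to $\alpha$. There are at most $NR^6(4T+1)^6$ such entries.

Consider the entries with $\beta$ not close to $\alpha$. Bessel's inequality in $\zeta$, followed by $\sum_\gamma|\varphi_\gamma(r)|^2\le1$, bounds their squared norm by

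$$U^2\sum_r\ \sum_{\alpha,\beta\ {\rm not\ close}}|\varphi_\alpha(r)|^2|\varphi_\beta(r)|^2\le2U^2N\epsilon^2.$$

The last step uses (12), since at each site at least one of the two orbitals is not near. The same estimate holds with $\gamma$ or $\zeta$ in place of $\beta$. Hence $\|g-g'\|_2^2\le6U^2N\epsilon^2$. ∎

## 5. Application to the three-band Hubbard model

Consider $N$ copper sites, $2N$ oxygen sites and $N+h$ holes, with $h\ge0$ fixed. Let the copper–oxygen hopping have modulus $t_{pd}>0$. Assume $\Delta=e_p-e_d>0$ and $U_d>0$, and let the oxygen and intersite repulsions be nonnegative. These conditions include the parameters studied in Ref. 1.

Measure energies from $e_d$. Placing one hole on each copper site and the others on oxygen shows that $D_0=O(1)$. If a state has $N_p$ holes on oxygen and $N_2$ doubly occupied copper sites, then $D\ge\Delta N_p+U_dN_2$. The number of empty copper sites is $N_p+N_2-h$.

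Thus $D=o(N)$ implies that all but $o(N)$ of the $4N$ bonds join a singly occupied copper site to an empty oxygen site. Condition (C) holds with $\sigma=2t_{pd}$, and Theorem 1 gives

$$E(K)=-(2\xi_n+o(1))\,t_{pd}\sqrt N,\qquad CN^n\le K=o(N^{n+1}).$$

At this order, the optimal truncated energy is independent of the Coulomb parameters.

## 6. Discussion and conclusions

The contrast between the models comes from the location of their fluctuations. In the $t-J_z$ model, Lemma 1 ties the defects to the holes. This proves, at every coupling, the kind of sparsity that Refs. 6–8 assume. In the other models, fluctuations occur throughout the lattice, and a basis of polynomial size gains only an energy of order $\sqrt N$.

Several earlier results are close to ours. The $\sqrt N$ behavior of double-excitation configuration interaction is textbook material,$^{15}$ and the matrix $X_n$ is the leading form of Hollenberg's expansion of the Lanczos matrix.$^{16}$ The new part of Theorem 1 is the bound over all selections.

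Bollobás, Lee and Letzter$^{17}$ used compressions to prove that Hamming balls asymptotically maximize the largest eigenvalue among hypercube subgraphs of comparable size. They obtained the constants $\xi_n$ at fixed radius. Samorodnitsky$^{18}$ treated growing radii with an entropy inequality. Those results correspond to independent spins in a transverse field. Theorems 1 and 3 treat interacting electrons, and Theorem 1 also covers nonlocal moves and the whole of each plateau. The expansion by repeated hopping in Theorem 2(c) goes back to Trugman,$^{3}$ and underlies Refs. 1 and 4.

Our statements are asymptotic, and we report no numerical comparison on small clusters. The constants in Theorem 2 may be large when $J_z/t$ is small. That theorem concerns the lowest energy over all $S^z$, and its optimality is proved only for one hole. Theorem 4 reduces the number of determinants, but its energy gain remains subextensive. The lower bounds concern variational energies in the stated bases, and do not restrict perturbative corrections or extrapolations.

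In summary, the selection rule of Section 3 converges faster than every power of the basis size, and for one hole it is optimal up to the constant in the exponent. For the Hubbard model, wave packets reach with $O(N^n)$ states an energy for which every plane-wave selection needs order $N^{3n}$.
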